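\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[Functional limit theorems for the dynamic multi-parameter complex]
{Functional central limit theorems for the dynamic multi-parameter simplicial complex across changes of the critical dimension}
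\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Euler characteristic and the Betti numbers of a multi-parameter random simplicial complex whose faces are switched on and off in time. Owada, Samorodnitsky and Thoppe proved a functional central limit theorem for them under a smoothness condition on the dynamics and a gap condition on the face counts, and conjectured that the gap condition is unnecessary. We remove both conditions, and allow general stationary dynamics, general parameter sequences and any field of coefficients. We then extend the theorem through the window in which the critical dimension changes, where two Betti numbers can fluctuate together. The limit is an explicit Gaussian process at every point of the window except the Linial--Peled constant, at which convergence can fail. In the lowest window the limit depends, in general, on the dynamics in two dimensions.
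\end{abstract}

\maketitle

\section{Introduction}

In the standard higher-dimensional versions of the Erd\H{o}s--R\'enyi graph, most of the homology usually lies in a single \emph{critical dimension}. This was shown for the clique complex by \citet{kahle}. It was extended by \citet{cf} and \citet{fowler} to the multi-parameter complex, in which an $i$-simplex whose boundary is present is inserted with probability $p_i$.

The fluctuations of the critical Betti number were first studied for the clique complex. \citet{km} proved a central limit theorem, and \citet{tya} proved a functional central limit theorem (FCLT) when the edges evolve as Markov chains. The work closest to ours is that of \citet{ost}. They take $p_i=n^{-\alpha_i}$, with $(\alpha_i)$ in the open region where the critical dimension equals $k$, and resample each $i$-simplex at the times of a stationary renewal process with interarrival law $G_i$. Their Theorem~4.2 gives a Gaussian limit for the finite-dimensional distributions of the Euler characteristic and of the $k$th Betti number. For convergence in the Skorohod space they need two more hypotheses: the $G_i$ are uniformly H\"older continuous, and the mean number of $(k+1)$-faces is of smaller order than the standard deviation of the number of $k$-faces. In their Remark~4.4 they conjecture that the second hypothesis can be dropped.

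Among later works, \citet{hkm} prove an FCLT for subgraph counts in dynamic random graphs, and \citet{os} treat the Betti numbers above the critical dimension in the static complex. The critical dimension passes from $k$ to $k+1$ when the mean number of $(k+1)$-faces containing a given $k$-face tends to a constant $c>0$. In this window, laws of large numbers in characteristic zero are due to \citet{lp} for the Linial--Meshulam complex and to \citet{kanazawa} for the multi-parameter complex; \citet{hk} extend them to persistent homology. The limit has a corner at a constant $c^*$ depending only on $k$.

Our main result, Theorem~\ref{t:main}, is an FCLT in the Skorohod space for every $c\in[0,\infty)$ other than $c^*$. The case $c=0$ proves the conjecture of \citet{ost}, and shows that their H\"older condition, the renewal structure and the power form of the $p_i$ are not needed either. For $c>0$ we find the joint limit of the Euler characteristic and of the Betti numbers in dimensions $k$ and $k+1$, with explicit covariances. The field of coefficients is arbitrary. The value $c^*$ has to be excluded (Remark~\ref{r:sharp}).

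The earlier proofs pass from the Euler characteristic to a Betti number by means of vanishing theorems for homology. This is impossible when two Betti numbers are large, so we work with the ranks of the boundary matrices. Tightness follows from a symmetrization, which applies to every functional that changes by at most one when a face is added. For the finite-dimensional distributions we show that the effect of deleting a face is close to a local quantity, in the spirit of the stabilization method of \citet{py}. We then use orthogonal expansions of the kind developed by \citet{janson}.

Section~\ref{s:model} describes the model. Section~\ref{s:general} states limit theorems for face counts and related functionals, and Section~\ref{s:main} contains the main results. The former are proved in Section~\ref{s:proof.general}. Section~\ref{s:reduction} deals with the Euler characteristic and settles the case $c=0$, and Section~\ref{s:betti} treats $c>0$. The Appendix contains the facts about the static complex that are used in Section~\ref{s:betti}.

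Throughout, $n$ is large and limits are taken as $n\to\infty$ unless otherwise stated. The letter $C$ stands for constants that do not depend on $n$. We write $\Rightarrow$ for weak convergence, $u_+=\max(u,0)$, and $a_n\asymp b_n$ if $a_n/b_n$ is bounded away from $0$ and $\infty$.

\section{The dynamic complex and its parameters}\label{s:model}

Fix $q\ge1$ and let $p_i=p_i(n)\in[0,1]$, with $p_i=1$ for $i<q$. Let $\W_i$ be the family of $(i+1)$-element subsets of $[n]$, let $\W=\bigcup_{i\ge q}\W_i$, and write $p_A=p_i$ for $A\in\W_i$. A configuration $\omega\in\{0,1\}^{\W}$ defines a complex $X(\omega)$: a nonempty set $\sigma\subset[n]$ is a face if $\omega_A=1$ for all $A\in\W$ with $A\subset\sigma$. The word \emph{simplex} refers to a set that may or may not be a face.

Let $(\Delta_A(t),\,t\ge0)$, $A\in\W$, be independent stationary c\`adl\`ag processes with values in $\{0,1\}$ and $\P(\Delta_A(t)=1)=p_A$. The processes with $A\in\W_i$ are copies of one process $\Delta_i$, whose law may depend on $n$. Put $\omega(t)=(\Delta_A(t))_{A\in\W}$. The dynamic complex is $X(\omega(t))$. For a function $F$ of the configuration we write $F(t)=F(\omega(t))$, and we omit $t$ when $t=0$.

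Fix a field $\F$. Let $f_j$ be the number of $j$-faces and $r_j$ the rank over $\F$ of the boundary map on $j$-chains, with $r_0=1$. The Euler characteristic and the reduced Betti numbers are
\begin{equation}\label{e:invariants}
\chi=\sum_{j\ge0}(-1)^jf_j,\qquad \beta_j=f_j-r_j-r_{j+1}.
\end{equation}

Set
\[
\lambda_j=n\prod_{i=1}^j p_i^{\binom ji},\qquad N_j=\lambda_0\lambda_1\cdots\lambda_j .
\]
A given $(j-1)$-face and a further vertex span a $j$-face with probability $\lambda_j/n$, and $\E f_j=(1+o(1))N_j/(j+1)!$. Our standing assumption on the parameters is that, for some fixed $k\ge q$,
\begin{equation}\label{e:ass.p}
p_q\to0,\qquad \lambda_k\to\infty,\qquad \lambda_{k+1}\to c\in[0,\infty).
\end{equation}
We use the abbreviations
\[
d=k+1,\qquad \Lambda=N_k/N_q=\lambda_{q+1}\cdots\lambda_k,\qquad s^2=N_k\Lambda=N_q\Lambda^2,
\]
and call $k$-simplices \emph{ridges}. Since $\lambda_{j+1}\le p_q\lambda_j$ for $j\ge q-1$, we have $\lambda_j\to\infty$ for $j\le k$ and $\lambda_j\to0$ for $j>d$. Hence $N_q\to\infty$, and
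\begin{equation}\label{e:N}
N_d/N_k\to c,\qquad N_j=o(N_k)\quad\text{for } j\notin\{k,d\}.
\end{equation}

We make two standing assumptions on the dynamics. First, for each $i\ge q$ there is a constant $K_i$, independent of $n$, such that
\begin{equation}\label{e:ass.switch}
\P\big(\Delta_i\text{ is not constant on }[0,h]\big)\le K_i\,p_i\,h,\qquad h>0.
\end{equation}
Second, the limit
\begin{equation}\label{e:ass.pi}
\pi_i(t)=\lim_{n\to\infty}\P\big(\Delta_i(t)=1\mid\Delta_i(0)=1\big),\qquad t\ge0,
\end{equation}
exists for $i=q$. If $k=q$ and $c>0$, we require it to exist for $i=q+1$ as well.

\begin{example}\label{ex:renewal}
In \citet{ost}, $\Delta_i$ is resampled from the Bernoulli$(p_i)$ law at the points of a stationary renewal process whose interarrival law $G_i$ has mean $\mu_i\in(0,\infty)$. The mean number of switches in $(0,h]$ is $2p_i(1-p_i)h/\mu_i$, so \eqref{e:ass.switch} holds with no further condition on $G_i$. If $p_i$ converges, then \eqref{e:ass.pi} holds with
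\[
\pi_i(t)=1-(1-\lim p_i)\,(G_i)_e(t),\qquad (G_i)_e(t)=\frac1{\mu_i}\int_0^t(1-G_i(u))\,du .
\]
\end{example}

All our moment estimates come from one counting lemma. A family of $d$-simplices is \emph{strongly connected} if any two members are joined by a chain of members in which neighbours share a ridge. A \emph{pattern} is either a nonempty finite strongly connected family of $d$-simplices, or a single simplex of dimension at least $q$. For a pattern $H$, let $V(H)$ be its vertex set, and let $\bar H$ be the family of all sets of size at least $q+1$ that are contained in a member of $H$. For $V\subset V(H)$ put
\[
e(H,V)=n^{|V(H)\setminus V|}\prod_{A\in\bar H,\ A\not\subset V}p_A .
\]

\begin{lemma}\label{l:ext}
Fix a pattern $H$ and $V\subset V(H)$.
\begin{enumerate}
\item[(i)] $e(H,\emptyset)\le CN_k$.
\item[(ii)] If $V$ contains a member of $\bar H$, then $e(H,V)\le C\Lambda$.
\item[(iii)] If, in addition, $k>q$ and $|V|\ge q+2$, then $e(H,V)=o(\Lambda)$.
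\item[(iv)] If $V$ contains a ridge belonging to $\bar H$, then $e(H,V)\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\sigma_1\in H$ with $l=|\sigma_1\cap V|$ maximal. List $H$ as $\sigma_1,\sigma_2,\dots$ so that each later member shares a ridge with an earlier one, and so has at most one new vertex. The vertices of $\sigma_1\setminus V$ and the subsets of $\sigma_1$ contribute the factor $\lambda_l\cdots\lambda_{\dim\sigma_1}$ to $e(H,V)$. To any other vertex $v\notin V$ we assign the sets $A$ with $v\in A\subset\sigma_j$, where $\sigma_j$ is the first member containing $v$. The vertex and these sets contribute $\lambda_d\le C$, and no set is used twice. Therefore
\[
e(H,V)\le C\lambda_l\cdots\lambda_k,
\]
an empty product being $1$. This gives (i), (ii) and (iv), and also (iii) when $l\ge q+2$.

In the remaining case of (iii), $l=q+1$ and there is $u\in V\setminus\sigma_1$. The first member $\sigma_j$ containing $u$ is not contained in $V$. It therefore has a $(q+1)$-element subset that contains $u$ and is not contained in $V$. This set was not used above, and it gives an extra factor $p_q\to0$.
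\end{proof}

Let $V_0\subset[n]$ have bounded size. Classifying injections $\phi:V(H)\to[n]$ by $\phi^{-1}(V_0)$, we get from (ii) that
\begin{equation}\label{e:ext}
\sum_{\phi}\ \prod_{A\in\phi\bar H,\ A\not\subset V_0}p_A\le C\Lambda,
\end{equation}
where the sum is over those $\phi$ for which $V_0$ contains a member of $\phi\bar H$. Let $\deg_j(A)$ be the number of $j$-faces containing $A$. Applying \eqref{e:ext} $m-1$ times gives, for fixed $j\ge q$ and $m\ge1$,
\begin{equation}\label{e:deg}
\E\sum_{A\in\W}\deg_j(A)^m\le CN_j\Lambda^{m-1}\le CN_k\Lambda^{m-1}.
\end{equation}

\section{Limit theorems for face counts and related functionals}\label{s:general}

A \emph{functional} is a sequence, indexed by $n$, of real functions of the configuration. For $j\ge q$ we call $F$ \emph{$j$-Lipschitz} if
\[
|F(\omega)-F(\omega')|\le f_j(\omega)-f_j(\omega')\qquad\text{whenever }\omega'\le\omega .
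\]
Examples are $f_j$, $r_j$ and $f_j-r_j$.

\begin{proposition}\label{p:tight}
If $F$ is $j$-Lipschitz, then the processes $\big((F(t)-\E F)/s,\ t\ge0\big)$ are tight in $D[0,\infty)$, and all their limit points have continuous paths.
\end{proposition}

Let $\nabla_AF$ be the value of $F$ with $\omega_A$ set to $1$ minus its value with $\omega_A$ set to $0$. Then $D_AF=\omega_A\nabla_AF$ is the amount by which $F$ drops when $A$ is switched off. If $F$ is $j$-Lipschitz, then $|D_AF|\le\deg_j(A)$. For $S\subset\W$ write
\[
p^S=\prod_{A\in S}p_A,\qquad\omega^S=\prod_{A\in S}\omega_A,\qquad\tilde\omega^S=\prod_{A\in S}(\omega_A-p_A).
\]
Every $F$ has a unique expansion $F=\sum_S\hat F(S)\tilde\omega^S$, and its terms are orthogonal. Given functions $u=(u_A)_{A\in\W}$ such that $u_A$ does not depend on $\omega_A$, put
\[
I(u)=\sum_{S\ne\emptyset}\frac1{|S|}\sum_{A\in S}\hat u_A(S\setminus\{A\})\,\tilde\omega^S .
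\]
For $u=0$, part (i) of the next lemma is the Efron--Stein inequality.

\begin{lemma}\label{l:var}
\textup{(i)} $\Var(F-I(u))\le\sum_A(1-p_A)\,\E(D_AF-\omega_Au_A)^2$.

\textup{(ii)} If $|v_A|\le C\deg_j(A)$ for all $A$, and $w_A\in[0,1]$ are constants, then
\[
\sum_Aw_A\E v_A^2\le Cs^2\Big(\frac1{N_k}\sum_Aw_A\E|v_A|\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Since $I(\nabla F)=F-\E F$ and $I$ is linear, it suffices to prove (i) for $F=0$. By orthogonality and the Cauchy--Schwarz inequality,
\[
\E I(u)^2\le\sum_S\sum_{A\in S}\hat u_A(S\setminus\{A\})^2\,\E(\tilde\omega^S)^2=\sum_Ap_A(1-p_A)\E u_A^2,
\]
which is (i). For (ii), write $v_A^2=|v_A|^{1/2}|v_A|^{3/2}$, and use the Cauchy--Schwarz inequality and \eqref{e:deg} with $m=3$.
\end{proof}

For a pattern $H$ and $\emptyset\ne S\subset\bar H$, let
\[
U_{H,S}=\sum_{\phi}p^{\bar H\setminus S}\,\tilde\omega^{\phi S},
\]
the sum being over all injections $\phi:V(H)\to[n]$. Let $\mathcal P$ be the set of finite linear combinations of the $U_{H,S}$ with coefficients that do not depend on $n$. We call $F$ \emph{approximable} if
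\[
\inf_{P\in\mathcal P}\ \limsup_{n\to\infty}\ s^{-2}\Var(F-P)=0,
\]
and \emph{negligible} if $\Var F=o(s^2)$. Negligible functionals are approximable. So are the face counts, because the identity $\omega^{\bar H}=\sum_{S\subset\bar H}p^{\bar H\setminus S}\tilde\omega^S$ shows that $f_j-\E f_j\in\mathcal P$.

\begin{proposition}\label{p:gauss}
\textup{(i)} Let $F_1,\dots,F_m$ be approximable and $t_1,\dots,t_m\ge0$. If the covariance matrix of the vector $\big((F_i(t_i)-\E F_i)/s\big)_{i\le m}$ converges, then this vector converges in law to the centered Gaussian vector with the limiting covariance matrix.

\textup{(ii)} If $k>q$ and $F$ is approximable, then
\[
F-\frac{\sum_{A\in\W_q}\E D_AF}{\E f_q}\,f_q
\]
is negligible.
\end{proposition}

Both propositions are proved in Section~\ref{s:proof.general}. Since $\sum_{A\in\W_q}D_Af_j=\binom{j+1}{q+1}f_j$ and $f_q$ is binomial, part (ii) gives
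\begin{equation}\label{e:varfk}
\Var f_k\sim\binom{d}{q+1}^2\frac{(\E f_k)^2}{\E f_q}\sim\frac{s^2}{(q+1)!\,((k-q)!)^2}.
\end{equation}
This also holds, trivially, for $k=q$.

\section{FCLT for the Euler characteristic and the Betti numbers}\label{s:main}

The limit is described in terms of
\[
\Phi_c(x)=cx^d-\frac{cd}{d+1}x^{d+1}-1+e^{-cx^d},\qquad\zeta(c)=\max_{0\le x\le1}\Phi_c(x),
\]
and $c^*=\sup\{c:\zeta(c)=0\}$. This is the constant $c_d^*$ of \citet{lp}. It exceeds $k$, and for $k=1$ it is about $2.754$. Put $x=0$ if $c<c^*$. If $c>c^*$, let $x$ be the largest root in $[0,1]$ of $x=1-e^{-cx^d}$. Define
\begin{equation}\label{e:ab}
a=1-\frac c{d-q},\qquad b=\frac{cx^{d+1}}{d-q}+cx^d(1-x)-x .
\end{equation}
For $\theta\in[0,1]$, let $y(\theta)$ be the unique solution in $[0,x]$ of
\begin{equation}\label{e:y}
y=2x-1+(1-x)^2e^{c\theta y^d}.
\end{equation}
The elementary properties of these quantities are collected in Lemma~\ref{l:calculus}.

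\begin{theorem}\label{t:main}
Assume \eqref{e:ass.p}, \eqref{e:ass.switch} and \eqref{e:ass.pi}, with $c\ne c^*$. Then, for every field $\F$,
\[
\frac{\big((-1)^k(\chi(\cdot)-\E\chi),\ \beta_k(\cdot)-\E\beta_k,\ \beta_{k+1}(\cdot)-\E\beta_{k+1}\big)}{\sqrt{\Var f_k}}
\Rightarrow(Z_1,\ Z_1+Z_2,\ Z_2)
\]
in the $J_1$-topology on $D([0,\infty),\mathbb R^3)$. Here $(Z_1,Z_2)$ is a centered stationary Gaussian process with continuous paths. Its covariance matrix $\Gamma(t)=\big(\E Z_i(0)Z_j(t)\big)_{i,j}$ is as follows.
\begin{enumerate}
\item[(i)] If $c=0$ or $k>q$, then
\[
\Gamma(t)=\pi_q(t)\begin{pmatrix}a^2&ab\\ab&b^2\end{pmatrix}.
\]
\item[(ii)] If $c>0$ and $k=q$, then
\[
\Gamma(t)=\pi_q(t)\left[\begin{pmatrix}a^2&ab\\ab&b^2\end{pmatrix}
+\frac c{d+1}\int_0^{\pi_q(t)^d\pi_{d}(t)}\begin{pmatrix}1&-x^{d+1}\\-x^{d+1}&y(\theta)^{d+1}\end{pmatrix}d\theta\right].
\]
\end{enumerate}
For every fixed $j\notin\{k,k+1\}$, the process $(\beta_j(\cdot)-\E\beta_j)/\sqrt{\Var f_k}$ converges to zero in probability.
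\end{theorem}

We now specialize to the setting of \citet{ost}. Let $p_i=n^{-\alpha_i}$ with $\alpha_i\in[0,\infty]$, let $q=\min\{i:\alpha_i>0\}$, and let $\psi_j=\sum_{i=1}^j\binom ji\alpha_i$, so that $\lambda_j=n^{1-\psi_j}$. If $\alpha_q<1$, there is a unique $k\ge q$ with $\psi_k<1\le\psi_{k+1}$. Then \eqref{e:ass.p} holds with $c=0$ or $c=1$, and both values are below $c^*$.

\begin{corollary}\label{c:power}
Let $p_i=n^{-\alpha_i}$ with $\alpha_q<1$, and take the dynamics of Example~\ref{ex:renewal} with arbitrary laws $G_i$ of finite positive mean. Then, for every field, the processes
\[
\frac{(-1)^k(\chi(\cdot)-\E\chi)}{\sqrt{\Var f_k}}\qquad\text{and}\qquad\frac{\beta_k(\cdot)-\E\beta_k}{\sqrt{\Var f_k}}
\]
converge jointly in the $J_1$-topology to the same centered stationary Gaussian process. With $R(t)=1-(G_q)_e(t)$, its covariance function is
\[
\begin{cases}
R(t)&\text{if }\psi_{k+1}>1,\\[2pt]
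\big(\frac{k-q}{k+1-q}\big)^2R(t)&\text{if }\psi_{k+1}=1\text{ and }k>q,\\[2pt]
\frac1{q+2}R(t)^{q+2}\,\pi_{q+1}(t)&\text{if }\psi_{k+1}=1\text{ and }k=q.
\end{cases}
\]
\end{corollary}

The first case is Theorem~4.2 of \citet{ost} without its additional hypotheses. The other two cover the boundaries between their parameter regions. In the third case $\pi_{q+1}=1-(G_{q+1})_e$ if $\alpha_{q+1}>0$, so the limit depends on both $G_q$ and $G_{q+1}$.

\begin{example}
Consider the clique complex whose edges are resampled at rate one, so that $q=1$ and $\pi_1(t)=e^{-t}$. Let $np_1^{k+1}\to c<c^*$, with $np_1^k\to\infty$. For $k\ge2$ the limit of the $k$th Betti number is $1-c/k$ times a stationary Ornstein--Uhlenbeck process. For $k=1$ the limit has covariance function
\[
(1-c)^2e^{-t}+\tfrac c3\,e^{-3t},
\]
and it is not Markov unless $c\in\{0,1\}$.
\end{example}

\begin{remark}\label{r:sharp}
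The theorem does not extend to $c=c^*$. Take renewal dynamics and parameters with $\lambda_d\to c^*$ and $p_{q+1}$ convergent, and multiply $p_q$ by $1\pm1/m$. With the minus sign, the normalized $\beta_{k+1}(0)$ tends to $0$. With the plus sign, it tends to a Gaussian variable of variance at least $b^2$, which is bounded away from zero uniformly in $m$ by Lemma~\ref{l:calculus}. Now let $m=m(n)\to\infty$ slowly, and let the sign alternate with the parity of $n$. Then $\lambda_d\to c^*$, but there is no limit law. At $c=c^*$ our proof still gives tightness of all three processes and convergence of the first. We do not identify the subsequential limits of the Betti numbers there.
\end{remark}

\begin{remark}
By Lemma~\ref{l:calculus}, the limit of $\beta_{k+1}$ is nonzero exactly when $c>c^*$. The limits of $\chi$ and $\beta_k$ are nonzero unless $k>q$ and $c=k+1-q$. In that case the fluctuations are of smaller order than $\sqrt{\Var f_k}$, and we do not determine their scale.
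\end{remark}

\section{Proofs of the limit theorems for face counts and related functionals}\label{s:proof.general}

\begin{proof}[Proof of Proposition~\ref{p:tight}]
Fix $T\ge1$ and an interval $[t_1,t_2]$ of length $h\in[1/N_q,T+1]$. Let $\omega_A^+$ and $\omega_A^-$ be the maximum and the minimum of $\Delta_A$ on this interval. By \eqref{e:ass.switch} and stationarity, for $A$ of dimension at most $j$,
\[
\P(\omega^+_A=1)\le Cp_A,\qquad\P(\omega_A^+\ne\omega_A^-)\le Chp_A .
\]
Let $\deg_j^+(A)$ be the value of $\deg_j(A)$ in $X(\omega^+)$, and put
\[
\Sigma_l=\sum_A(\omega_A^+-\omega_A^-)\deg^+_j(A)^l,\qquad l=1,2 .
\]
We claim that, for every fixed $m$,
\begin{equation}\label{e:Sigma}
\E\Sigma_l^m\le C\,(hN_k\Lambda^{l-1})^m .
\end{equation}
Indeed, $\Sigma_l^m$ counts $m$-tuples of blocks $(A,\sigma_1,\dots,\sigma_l)$ in which $\omega^+_A\ne\omega^-_A$ and the $\sigma_i$ are $j$-faces of $X(\omega^+)$ containing $A$. Add the simplices one at a time. At each step keep only the requirements on sets that are not contained in the union $V_0$ of the earlier simplices. The requirements kept at different steps are independent. If the first simplex of a block has at most $q$ vertices in $V_0$, all its requirements are kept, including the one on $A$, and summing over $(A,\sigma_1)$ gives at most $ChN_k$. Otherwise \eqref{e:ext} bounds the sum by $C\Lambda\le ChN_k$. The second simplex of a block contains $A\subset V_0$, so it gives at most $C\Lambda$. This proves \eqref{e:Sigma}.

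Now condition on the coordinatewise minimum and maximum of $\omega(t_1)$ and $\omega(t_2)$, and let $J$ be the set of coordinates in which they differ. Since $\Delta_A(t_1)$ and $\Delta_A(t_2)$ have the same law, the values $(0,1)$ and $(1,0)$ of this pair are equally likely. So, conditionally, the $\Delta_A(t_1)$, $A\in J$, are independent fair bits, and $\Delta_A(t_2)=1-\Delta_A(t_1)$ for $A\in J$.

The increment $F(t_2)-F(t_1)$ changes sign when all these bits are flipped, so its conditional mean is zero. Flipping the bit $A$ changes it by at most twice the value of $\deg_j(A)$ in $X(\omega(t_1)\vee\omega(t_2))$. The squares of these bounds sum to at most $4\Sigma_2$. The bounded differences inequality \citep{mcd} and \eqref{e:Sigma} therefore give
\begin{equation}\label{e:fourth}
\E\big(F(t_2)-F(t_1)\big)^4\le C\,\E\Sigma_2^2\le Ch^2s^4 .
\end{equation}

Let $\tilde F$ be the linear interpolation of $(F(\cdot)-\E F)/s$ between the multiples of $1/N_q$. By \eqref{e:fourth}, $\E(\tilde F(t)-\tilde F(t'))^4\le C(t-t')^2$ for all $t,t'\in[0,T]$. By Lemma~\ref{l:var}(i) and \eqref{e:deg}, $\E\tilde F(0)^2\le C$. Kolmogorov's criterion shows that $\tilde F$ is tight in $C[0,T]$.

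Finally, on a cell of the grid, $F$ stays within $f_j(\omega^+)-f_j(\omega^-)\le\Sigma_1$ of $F(\omega^+)$, and $\E\Sigma_1^4\le C\Lambda^4$ by \eqref{e:Sigma}. A union bound over the cells gives, for $\epsilon>0$,
\[
\P\Big(\sup_{t\le T}\Big|\frac{F(t)-\E F}s-\tilde F(t)\Big|>\epsilon\Big)\le\frac{CN_q\Lambda^4}{\epsilon^4s^4}=\frac C{\epsilon^4N_q}\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:gauss}]
(i) Consider the joint cumulant of $U_{H_1,S_1}(t_1),\dots,U_{H_l,S_l}(t_l)$, where $l\ge2$, and expand it as a sum over injections $(\phi_1,\dots,\phi_l)$. By independence, a term vanishes unless the families $\phi_iS_i$ can be ordered so that each, after the first, has a member in common with an earlier one.

The variable indexed by $\phi_i$ is a product of factors indexed by $A\in\phi_i\bar H_i$. Each factor depends only on $\Delta_A$, is bounded by $1$ in absolute value, and has absolute mean at most $2p_A$. By the formula for cumulants in terms of moments, each term is therefore at most $Cp^{\phi_1\bar H_1\cup\dots\cup\phi_l\bar H_l}$ in absolute value. Lemma~\ref{l:ext}(i) and \eqref{e:ext} now bound the cumulant by
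\[
CN_k\Lambda^{l-1}=Cs^lN_q^{1-l/2}.
\]

Let $Q$ be a fixed linear combination of variables $P(t)/s$ with $P\in\mathcal P$. We have shown that its variance is bounded and that its higher cumulants tend to zero. The method of moments, applied along subsequences, gives $\E e^{iQ}-e^{-\Var Q/2}\to0$. This relation is preserved by approximation in $L^2$, so it holds for linear combinations of the $(F_i(t_i)-\E F_i)/s$. Part (i) follows.

(ii) Let $V$ be the union of the members of $S$. By orthogonality,
\[
\Var U_{H,S}\le Cn^{2|V(H)|-|V|}\big(p^{\bar H\setminus S}\big)^2p^S\le C\,e(H,\emptyset)\,e(H,V).
\]
By Lemma~\ref{l:ext}, this is $o(s^2)$ if $|V|\ge q+2$. Otherwise $S$ is a single $q$-simplex, and $U_{H,S}$ is a multiple of $f_q-\E f_q$. Hence $F-\E F$ is at $L^2$-distance $o(s)$ from the line spanned by $f_q-\E f_q$. The coefficient of its orthogonal projection on this line is the average of $\E\nabla_AF$ over $A\in\W_q$, which is the coefficient in the statement.
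\end{proof}

\section{Reduction of the Euler characteristic and the Betti numbers}\label{s:reduction}

Let $z=f_d-r_d$ be the dimension of the space of $d$-cycles. Write $F\approx F'$ if $\big(F(t)-F'(t)-\E(F-F')\big)/s$ tends to zero in probability, uniformly on compact intervals. By Proposition~\ref{p:tight}, a negligible $j$-Lipschitz functional satisfies $F\approx0$.

\begin{proposition}\label{p:reduce}
For every $c\in[0,\infty)$,
\[
(-1)^k\chi\approx f_k-f_d,\qquad\beta_k\approx f_k-f_d+z,\qquad\beta_{k+1}\approx z,
\]
and $\beta_j\approx0$ for every fixed $j\notin\{k,k+1\}$. If $c=0$, then $f_d$ and $z$ are negligible.
\end{proposition}

\begin{proof}
For $j<q$, both $f_j$ and $r_j$ are deterministic. Let $j\ge q$. By Lemma~\ref{l:var}(i) and \eqref{e:deg}, a $j$-Lipschitz functional has variance at most $CN_j\Lambda$. By \eqref{e:N}, it is negligible if $j\notin\{k,d\}$, and also if $j=d$ and $c=0$.

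The rank $r_k$ is negligible too. To see this, fix $r_k$ faces of dimension $k$ whose boundaries are linearly independent. Then $D_Ar_k$ lies between $0$ and the number of these faces that contain $A$. Hence
\[
\sum_AD_Ar_k\le2^{k+1}r_k\le2^{k+1}f_{k-1}.
\]
The right side has mean $o(N_k)$, and Lemma~\ref{l:var} applies. The claims about the Betti numbers now follow from \eqref{e:invariants}.

For $\chi$ it remains to discard the high dimensions. Since $\lambda_d$ is bounded, $\min_{q\le i\le d}p_i\le(C/n)^{2^{-d}}$. Fix $T$ and put $\epsilon=2^{-d-1}$. By \eqref{e:ass.switch}, some $i\in\{q,\dots,d\}$ satisfies $\P(\sup_{t\le T}\Delta_i(t)=1)\le n^{-\epsilon}$. For $j\ge4/\epsilon$ we have $\binom{j+1}{i+1}\ge\binom{j+1}2$, so
\[
\E\sup_{t\le T}f_j(t)\le n^{j+1-\epsilon j(j+1)/2}\le n^{-j-1}.
\]
The sum of these bounds over $j\ge4/\epsilon$ tends to zero, which leaves a bounded number of terms in $\chi$.
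\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} for $c=0$]
Here $a=1$ and $b=0$. By Proposition~\ref{p:reduce}, $(-1)^k\chi\approx\beta_k\approx f_k$ and $\beta_{k+1}\approx0$. The correlation of $f_q(0)$ and $f_q(t)$ tends to $\pi_q(t)$. If $k>q$, the same holds for $f_k$ by Proposition~\ref{p:gauss}(ii). Propositions~\ref{p:tight} and~\ref{p:gauss}(i), together with \eqref{e:varfk}, finish the proof.
\end{proof}

\section{Proof of the limit theorem for the Betti numbers in the transition window}\label{s:betti}

In this section $c>0$ and $c\ne c^*$, and $Y$ denotes the set of $d$-faces. For $H\subset\W_d$ and $o\in\W_k\cup\W_d$, let $B_L(H,o)$ be the set of last terms of chains $\sigma_0,\dots,\sigma_l$ in $H$ such that $l\le L$, $o\subset\sigma_0$, and neighbours share a ridge.

We use two results from the Appendix. The first, Lemma~\ref{l:local}, says that near a $k$-face the family $Y$ looks like the \emph{Poisson tree}. This tree is grown from a root ridge. Each ridge receives an independent Poisson$(c)$ number of children, which are $d$-simplices formed by the ridge and a fresh vertex, and each child brings $d$ new ridges. The second, Proposition~\ref{p:mean}, says that for every $c>0$,
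\begin{equation}\label{e:mean}
\E z/\E f_k\to\zeta(c).
\end{equation}

Note that $D_Az$ is the dimension of the space obtained by restricting the $d$-cycles to the simplices containing $A$. In particular, $\nabla_Az$ is increasing in $\omega$. Fix $i\in\{q,\dots,d\}$, and let $g_n(u)$ be the value of $\E z$ when $p_i$ is replaced by $up_i$. Its derivative is $p_i\sum_{A\in\W_i}\E\nabla_Az$, computed with the new parameters. Hence
\begin{equation}\label{e:convex}
g_n\text{ is convex},\qquad g_n'(1)=\sum_{A\in\W_i}\E D_Az .
\end{equation}

\begin{lemma}\label{l:sub}
If $c<c^*$, then $z$ is negligible.
\end{lemma}

\begin{proof}
Take $u=1+\epsilon(1-p_i)$, where $\epsilon\in(0,1)$ satisfies $(1+\epsilon)^{2^d}c<c^*$. Then $up_i\le1$, and all limit points of the new $\lambda_d$ lie in $[c,c^*)$. Applying \eqref{e:mean} along subsequences gives $g_n(u)=o(N_k)$. By \eqref{e:convex},
\[
\epsilon(1-p_i)\sum_{A\in\W_i}\E D_Az\le g_n(u)=o(N_k).
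\]
Now apply Lemma~\ref{l:var} with $w_A=1-p_A$.
\end{proof}

For $c>c^*$ we use the collapsing procedure studied by \citet{al}. Put $Y_0=Y$, and let $Y_{L+1}$ consist of those members of $Y_L$ each of whose ridges lies in another member of $Y_L$. Every $d$-cycle is supported on $Y_L$. Let $Y_L^-$ be the set of ridges of the members of $Y_L$, and put
\[
h_A^L=|\{\sigma\in Y_L:A\subset\sigma\}|-|\{\tau\in Y_L^-:A\subset\tau\}| .
\]

In the Poisson tree, call every child $0$-alive, and call a child $L$-alive if each of its $d$ new ridges has an $(L-1)$-alive child. A child is $L$-alive with probability $x_L^d$, where $x_0=1$ and $x_{L+1}=1-e^{-cx_L^d}$, and $x_L$ decreases to $x$. A child of the root survives $L$ rounds of collapsing exactly when it is $L$-alive and has an $(L-1)$-alive sibling. Call a child \emph{alive} if it is $L$-alive for all $L$. The number $\xi$ of alive children of the root is Poisson$(cx^d)$, and as $L\to\infty$ the number of surviving children decreases to $\xi\one\{\xi\ge2\}$. By Lemma~\ref{l:local}, as $n\to\infty$ and then $L\to\infty$,
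\begin{equation}\label{e:core}
\begin{aligned}
\frac{\E|Y_L|}{\E f_k}&\to\frac{\E\,\xi\one\{\xi\ge2\}}{d+1}=\frac{cx^{d+1}}{d+1}=c\zeta'(c),\\
\frac{\E|Y_L|-\E|Y_L^-|}{\E f_k}&\to\frac{cx^{d+1}}{d+1}-\P(\xi\ge2)=\Phi_c(x)=\zeta(c).
\end{aligned}
\end{equation}
The last equality in each line comes from Lemma~\ref{l:calculus}.

\begin{lemma}\label{l:gradient}
If $c>c^*$, then
\begin{equation}\label{e:gradient}
\lim_{L\to\infty}\limsup_{n\to\infty}\ s^{-2}\sum_A\E\big(D_Az-h^L_A\big)^2=0,
\end{equation}
and $\sum_{A\in\W_q}\E D_Az\sim\binom d{q+1}\,b\,\E f_k$.
\end{lemma}

\begin{proof}
We show that $h_A^L$ is almost an upper bound for $D_Az$, and that the two have almost the same mean.

Let $K$ be the left kernel of the boundary matrix with columns $Y_L$ and rows $Y_L^-$. Then $\dim K=z-|Y_L|+|Y_L^-|$, so \eqref{e:mean} and \eqref{e:core} give
\begin{equation}\label{e:K}
\lim_{L\to\infty}\lim_{n\to\infty}\E\dim K/\E f_k=0 .
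\end{equation}
Consider the submatrix formed by the rows and columns that contain $A$, and let $K_A$ be its left kernel. A row containing $A$ has nonzero entries only in columns containing $A$. This has two consequences. First, the restriction of a cycle to the simplices containing $A$ lies in the kernel of the submatrix, so
\[
D_Az\le h_A^L+\dim K_A .
\]
Second, extension by zero embeds $K_A$ in $K$. Choose a set of $\dim K$ ridges such that restriction to them is injective on $K$. Then $\dim K_A$ is at most the number of chosen ridges that contain $A$, so $\sum_A\dim K_A\le2^d\dim K$. Therefore, for $q\le i\le d$,
\begin{equation}\label{e:L1}
\sum_{A\in\W_i}|D_Az-h_A^L|\le\sum_{A\in\W_i}(h_A^L-D_Az)+2^{d+1}\dim K .
\end{equation}

Put $\gamma_i=\binom d{i+1}\zeta(c)+\binom dic\zeta'(c)$. We have
\[
\sum_{A\in\W_i}h_A^L=\binom d{i+1}\big(|Y_L|-|Y_L^-|\big)+\binom di|Y_L| .
\]
By \eqref{e:core}, the mean of this sum, divided by $\E f_k$, tends to $\gamma_i$ as $n\to\infty$ and then $L\to\infty$. On the other hand, \eqref{e:mean} shows that for $0<u\le1$,
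\[
g_n(u)/\E f_k\to u^{\binom d{i+1}}\zeta\big(cu^{\binom di}\big).
\]
The derivative of the right side at $u=1$ is $\gamma_i$. By \eqref{e:convex}, $g_n'(1)\ge(g_n(1)-g_n(u))/(1-u)$ for $u<1$, and so
\[
\liminf_{n\to\infty}\sum_{A\in\W_i}\E D_Az\big/\E f_k\ge\gamma_i .
\]
Inserting these facts and \eqref{e:K} in \eqref{e:L1}, we obtain
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\frac1{N_k}\sum_A\E|D_Az-h_A^L|=0 .
\]
Since $|h_A^L|\le(d+1)\deg_d(A)$, Lemma~\ref{l:var}(ii) yields \eqref{e:gradient}. The last display also shows that $\sum_{A\in\W_q}\E D_Az/\E f_k\to\gamma_q$, and $\gamma_q=\binom d{q+1}b$ by Lemma~\ref{l:calculus}.
\end{proof}

\begin{lemma}\label{l:approx}
If $c>c^*$, then $z$ is approximable.
\end{lemma}

\begin{proof}
Fix $L$. For $H\subset\W_d$ and $o\in\W_k\cup\W_d$, let $\rho(H,o)$ be the indicator that $o$ is contained in a member of $H$ that survives $L$ rounds of collapsing of $H$. Then
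\[
h_A^L=\sum_{o\supset A}(-1)^{d-\dim o}\rho(Y,o),\qquad\rho(H,o)=\rho(B_L(H,o),o).
\]
M\"obius inversion gives $\rho(Y,o)=\sum_{H\subset Y}\check\rho(H,o)$, where
\[
\check\rho(H,o)=\sum_{H'\subset H}(-1)^{|H\setminus H'|}\rho(H',o),\qquad|\check\rho(H,o)|\le2^{|H|}.
\]
If $\sigma\in H\setminus B_L(H,o)$, the terms with and without $\sigma$ cancel. So $\check\rho(H,o)=0$ unless $H=B_L(H,o)\ne\emptyset$. In that case $H$ is a pattern, $o\in\bar H$, and $H\subset Y$ implies $H\subset B_L(Y,o)$.

Let $\rho_M(Y,o)$ be the part of the sum with $|H|\le M$, and define $h_A^{L,M}$ from $\rho_M$ as $h_A^L$ is obtained from $\rho$. The error $\delta_o=|\rho(Y,o)-\rho_M(Y,o)|$ vanishes unless $o$ is a face. It is at most $\epsilon_M(|B_L(Y,o)|)$, where
\[
\epsilon_M(m)=\one\{m>M\}\min\big\{3^m,\ 1+(2m+1)^M\big\}.
\]
If $\tau$ is a ridge of $\sigma$, then $B_L(Y,\sigma)\subset B_L(Y,\tau)$. Hence
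\[
\sum_o\delta_o^4\le\sum_{\tau\in\W_k}\big(1+|B_L(Y,\tau)|\big)\,\epsilon_M\big(|B_L(Y,\tau)|\big)^4 .
\]
Since $\epsilon_M$ grows polynomially, Lemma~\ref{l:local} gives
\[
\limsup_{n\to\infty}\frac{\E\sum_o\delta_o^4}{\E f_k}\le\E\big[(1+\kappa)81^{\kappa}\one\{\kappa>M\}\big],
\]
where $\kappa$ is the number of $d$-simplices in the first $L+1$ generations of the Poisson tree. All exponential moments of $\kappa$ are finite, so the right side tends to zero as $M\to\infty$. Put $n_A=\deg_k(A)+\deg_d(A)$. Two applications of the Cauchy--Schwarz inequality give
\[
\sum_A\E\big(h_A^L-h_A^{L,M}\big)^2\le\E\sum_An_A\sum_{o\supset A}\delta_o^2\le C\Big(\E\sum_An_A^3\Big)^{1/2}\Big(\E\sum_o\delta_o^4\Big)^{1/2}.
\]
By \eqref{e:deg} and \eqref{e:gradient}, for any $\epsilon>0$ we can choose $L$ and then $M$ so that
\begin{equation}\label{e:LM}
\limsup_{n\to\infty}\ s^{-2}\sum_A\E\big(D_Az-h_A^{L,M}\big)^2\le\epsilon .
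\end{equation}

Now $h_A^{L,M}=\sum_Hw(H,A)\,\omega^{\bar H}$. The sum is over the patterns $H\subset\W_d$ with $|H|\le M$ and $A\in\bar H$, and $w(H,A)$ depends only on the isomorphism type of $(H,A)$. Thus $h_A^{L,M}=\omega_Au_A$ with $u_A=\sum_Hw(H,A)\,\omega^{\bar H\setminus\{A\}}$, and
\[
I(u)=\sum_H\ \sum_{\emptyset\ne S\subset\bar H}\Big(\frac1{|S|}\sum_{A\in S}w(H,A)\Big)p^{\bar H\setminus S}\,\tilde\omega^S .
\]
Grouping the terms by isomorphism type shows that $I(u)\in\mathcal P$. Lemma~\ref{l:var}(i) and \eqref{e:LM} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} for $c>0$]
Put $F_1=f_k-f_d$ and $F_2=z$. Both are approximable, by Lemmas~\ref{l:sub} and~\ref{l:approx}, and both are linear combinations of Lipschitz functionals. By Propositions~\ref{p:tight}, \ref{p:gauss}(i) and~\ref{p:reduce}, and by \eqref{e:varfk}, it remains to prove that
\begin{equation}\label{e:cov}
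\Cov\big(F_i(0),F_j(t)\big)/\Var f_k\to\Gamma_{ij}(t).
\end{equation}
If $c<c^*$, the entries involving $F_2$ tend to zero by Lemma~\ref{l:sub}, as required. So we assume $c>c^*$ whenever $F_2$ occurs below.

\emph{The case $k>q$.} We have
\[
\sum_{A\in\W_q}\frac{\E D_AF_1}{\E f_k}\to\binom d{q+1}-\binom{d+1}{q+1}\frac c{d+1}=\binom d{q+1}a .
\]
By Proposition~\ref{p:gauss}(ii) and Lemma~\ref{l:gradient}, $F_1-af_k$ and $F_2-bf_k$ are negligible. The correlation of $f_k(0)$ and $f_k(t)$ tends to $\pi_q(t)$, as in the case $c=0$. This gives \eqref{e:cov}.

\emph{The case $k=q$.} Now $\Var f_k\sim\E f_k\asymp s^2$, $a=1-c$ and $b=cx^d-x$. Fix $t$. For $u\in[0,1]$, let $(\omega,\omega')$ be a pair of configurations in which the pairs $(\omega_A,\omega'_A)$ are independent and have Bernoulli$(p_A)$ marginals. For $A\in\W_q$ let $\P(\omega_A'=1\mid\omega_A=1)=u$. For all other $A$ let the pair have the law of $(\Delta_A(0),\Delta_A(t))$. Put
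\[
\Gamma_n(u)=\Cov\big(F_i(\omega),F_j(\omega')\big)=\sum_{S\ne\emptyset}\hat F_i(S)\hat F_j(S)\prod_{A\in S}\Cov(\omega_A,\omega_A').
\]
The covariance in \eqref{e:cov} is $\Gamma_n(u_n)$, where $u_n\to\pi_q(t)$.

At $u=p_q$ only sets $S\subset\W_d$ contribute. For $\sigma\in\W_d$, $|\nabla_\sigma F_i|$ is at most the indicator that the $d+1$ ridges of $\sigma$ are faces. By the Efron--Stein inequality, the conditional mean of $F_i$ given $(\omega_\sigma)_{\sigma\in\W_d}$ therefore has variance at most $n^{d+1}p_dp_q^{2(d+1)}=N_dp_q^{d+1}$. Hence $\Gamma_n(p_q)=o(N_k)$.

Differentiating the expansion gives, for $u>0$ and any fixed ridge $\tau$,
\begin{align*}
\frac{\Gamma_n'(u)}{\E f_k}&=\frac{p_q}{\E f_k}\sum_{A\in\W_q}\E\big[\nabla_AF_i(\omega)\nabla_AF_j(\omega')\big]\\
&=\E\big[D_\tau F_i(\omega)\,D_\tau F_j(\omega')\ \big|\ \omega_\tau=\omega_\tau'=1\big].
\end{align*}
By \eqref{e:deg}, this is bounded uniformly in $u$ and $n$. When $\tau$ is a face, $D_\tau F_1=1-\deg_d(\tau)$. By \eqref{e:gradient}, we may replace $D_\tau F_2$ by
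\[
h_\tau^L=\big(|\{\sigma\in Y_L:\tau\subset\sigma\}|-1\big)_+,
\]
letting $L\to\infty$ after $n\to\infty$. Apply Lemma~\ref{l:local}(ii) with $\theta=u^d\pi_d(t)$. Let $\nu,\nu'$ be the numbers of children of the root in the two coupled trees, and let $\xi,\xi'$ be the numbers of alive children. The limit of $\Gamma_n'(u)/\E f_k$ is the mean of the product of the $i$th entry of $(1-\nu,(\xi-1)_+)$ and the $j$th entry of $(1-\nu',(\xi'-1)_+)$.

Each of the pairs $(\nu,\nu')$, $(\nu,\xi')$ and $(\xi,\xi')$ has the form $(P_0+P_1,P_0+P_2)$ with independent Poisson variables $P_0,P_1,P_2$. The means of $P_0$ are $c\theta$, $c\theta x^d$ and $\eta=c\theta y^d$ respectively, where $y=\P(\xi\ge1,\xi'\ge1)\le x$. Moreover,
\[
1-2x+y=\P(\xi=\xi'=0)=(1-x)^2e^{\eta},
\]
so $y=y(\theta)$ is the solution of \eqref{e:y}. Using $(\xi-1)_+=\xi-1+\one\{\xi=0\}$, we find
\begin{align*}
\E(1-\nu)(1-\nu')&=a^2+c\theta,\\
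\E(1-\nu)(\xi'-1)_+&=ab-c\theta x^{d+1},\\
\E(\xi-1)_+(\xi'-1)_+&=b^2+(2x-1)\eta+y-x^2 .
\end{align*}
In each line, the terms after the first add up to $G(\theta)+\theta\,d\,G'(\theta)$, where $G(\theta)$ is, respectively,
\[
\frac{c\theta}{d+1},\qquad-\frac{c\theta x^{d+1}}{d+1},\qquad\frac c{d+1}\int_0^\theta y(v)^{d+1}\,dv .
\]
For the third line, note that both expressions vanish at $\theta=0$, where $y=x^2$. Both have derivative $y\eta'$, because $y'=(1-2x+y)\eta'$.

Finally, $G(\theta)+\theta\,d\,G'(\theta)$ is the derivative of $uG(u^d\pi_d(t))$ with respect to $u$. Integrating over $0<u<\pi_q(t)$, with dominated convergence, gives \eqref{e:cov}.
\end{proof}

\section{Appendix}

\subsection{The limiting constants}

\begin{lemma}\label{l:calculus}
We have $k<c^*<\infty$, and $\zeta=0$ on $[0,c^*]$. For $c>c^*$,
\[
\zeta(c)=\Phi_c(x)>0,\qquad\zeta'(c)=\frac{x^{d+1}}{d+1},\qquad b=\zeta(c)+\frac{q+1}{d-q}\,c\zeta'(c).
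\]
Moreover, on $(c^*,\infty)$ the constant $b$ is bounded away from zero, $a+b<0$, and \eqref{e:y} has a unique solution in $[0,x]$, which is smooth in $\theta$.
\end{lemma}

\begin{proof}
The function $\Psi(v)=-v^{-d}\log(1-v)=\sum_{j\ge1}v^{j-d}/j$ is strictly convex on $(0,1)$, and it tends to infinity at both ends because $d\ge2$. For $c>0$, the derivative $\Phi_c'(v)=cdv^{d-1}(1-v-e^{-cv^d})$ has the sign of $c-\Psi(v)$. Hence $\zeta(c)=0$ for $c\le\min\Psi$. For larger $c$ we have $\zeta(c)=\max(0,\Phi_c(x_c))$, where $x_c$ is the larger root of $\Psi=c$. The function $c\mapsto\Phi_c(x_c)$ has derivative $x_c^{d+1}/(d+1)$, which is positive and increasing, and it is negative near $\min\Psi$. This shows that $\min\Psi<c^*<\infty$, and it gives the displayed formulas and the lower bound on $b$.

Let $c>c^*$ and $m=cx^d$, and let $\xi$ be Poisson$(m)$. The inequality $\Phi_c(x)>0$ gives
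\[
(d+1)\P(\xi\ge2)<\E\,\xi\one\{\xi\ge2\}\le(m+2)\P(\xi\ge2),
\]
so $m>d-1=k$. Since $x\le1-e^{-c}$, letting $c\downarrow c^*$ gives $c^*>k$. Also,
\[
\frac{a+b}{1-x}=1+m-\frac{c(1+x+\dots+x^d)}{d-q}\le1-\frac{q+1}{d-q}\,m<0 .
\]
The right side of \eqref{e:y} maps $[0,x]$ into itself. Its derivative there is at most $cdx^{d-1}(1-x)$, which is less than $1$ because $\Psi'(x)>0$. The last claim follows.
\end{proof}

\subsection{The local structure}

Local convergence of the multi-parameter complex to the Poisson tree is due to \citet{kanazawa}. We give a short proof of the form we need, which includes a version for two times.

\begin{lemma}\label{l:local}
Assume \eqref{e:ass.p} with $c>0$, and fix $L$ and a ridge $\tau$.

\textup{(i)} Given that $\tau$ is a face, $B_L(Y,\tau)$ converges in law, up to relabelling the vertices outside $\tau$, to the first $L+1$ generations of the Poisson tree. Every conditional moment of $|B_L(Y,\tau)|$ is bounded in $n$.

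\textup{(ii)} Let $k=q$, let $(\omega,\omega')$ be the pair used in the proof of \eqref{e:cov}, and let $\theta=u^d\pi_d(t)$. Given $\omega_\tau=\omega'_\tau=1$, the two balls converge jointly to those of the following coupled Poisson trees. The root is common. A common ridge has a Poisson$(c\theta)$ number of common children, and a Poisson$(c(1-\theta))$ number of private children in each tree, all independently. The new ridges of a common child are common. From the new ridges of a private child, independent Poisson trees grow in the corresponding tree only.
\end{lemma}

\begin{proof}
Let $T$ be a possible value of the first $L+1$ generations. Let it have $m$ simplices, and $m'$ ridges in generations $0,\dots,L$, which we call inner. Let $\operatorname{aut}T$ be the number of its automorphisms fixing the vertices of the root. There are $(1+o(1))n^m/\operatorname{aut}T$ copies of $T$ rooted at $\tau$, and each is present with conditional probability $(\lambda_d/n)^m$. A present copy equals the ball exactly when no other $d$-face contains an inner ridge.

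A further $d$-simplex on the vertices of the copy has two vertices that lie in no common simplex of $T$, as one sees by considering its latest vertex. It thus requires a further $q$-face, which has probability $p_q\to0$. The vertices outside the copy behave independently. Each forms a $d$-face with some inner ridge with probability $(1+O(p_q))m'\lambda_d/n$, because doing so with two ridges requires a further $q$-face. Hence the ball is isomorphic to $T$ with probability tending to $c^me^{-cm'}/\operatorname{aut}T$. This is the probability of $T$ for the Poisson tree.

Any $l$ members of the ball lie in a pattern $H\subset Y$ with $|H|\le l(L+1)$ and $\tau\in\bar H$. The bound on the moments therefore follows from Lemma~\ref{l:ext}(iv).

For (ii), make the same computation with the simplices of $T$ marked as common or as private to one of the two complexes. The factor $\lambda_d/n$ becomes $(c\theta+o(1))/n$ for a common child, and $(c(1-\theta)+o(1))/n$ for a private child of a common ridge. It is unchanged for a child of a private ridge, whose state in the other complex is not prescribed. The factor $e^{-c}$ of an inner ridge becomes $e^{-c(2-\theta)}$ when the ridge is common.
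\end{proof}

\subsection{The mean dimension of the cycle space}

In characteristic zero, the next proposition follows from the law of large numbers of \citet{kanazawa}, which rests on spectral methods. To cover every field we compare the rank with a matching number. The idea of pinning random coordinates comes from the theory of sparse random matrices; see \citet{coja}.

\begin{proposition}\label{p:mean}
Assume \eqref{e:ass.p} with $c>0$. Then $\E z/\E f_k\to\zeta(c)$ for every field $\F$.
\end{proposition}

\begin{proof}
Let $\mathfrak m$ be the matching number of the bipartite incidence graph of the $k$-faces and the $d$-faces.

\emph{Step 1: the matching number.} We use Theorems~1 and~3 of \citet{bls}. Suppose that finite bipartite graphs converge in the local weak sense to the two-type unimodular Galton--Watson tree whose degree laws have finite means and generating functions $\phi_1,\phi_2$. Then the matching number, divided by the number of vertices, converges to
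\[
\frac{\phi_2'(1)}{\phi_1'(1)+\phi_2'(1)}\Big(1-\max_{0\le v\le1}\Upsilon(v)\Big),
\]
where
\[
\Upsilon(v)=\phi_1\Big(1-\frac{\phi_2'(v)}{\phi_2'(1)}\Big)-\frac{\phi_1'(1)}{\phi_2'(1)}\big(1-\phi_2(v)-(1-v)\phi_2'(v)\big).
\]

For each $n$, take a disjoint union of many independent copies of the incidence graph. By the law of large numbers, there is a realization whose vertex counts, matching number and neighbourhood counts per copy are as close to their means as we wish. By Lemma~\ref{l:local}, with size-biasing when the root is a $d$-face, these graphs converge to the tree with $\phi_1(v)=e^{c(v-1)}$ and $\phi_2(v)=v^{d+1}$. Here $\Upsilon=\Phi_c+1-c/(d+1)$, and the prefactor is the limiting proportion of $k$-faces among the vertices. Since $\E f_d/\E f_k\to c/(d+1)$, we get
\[
\E(f_d-\mathfrak m)/\E f_k\to\zeta(c).
\]
A nonzero minor contains a matching, so $z\ge f_d-\mathfrak m$. It remains to prove that
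\begin{equation}\label{e:goal}
\E z\le\E(f_d-\mathfrak m)+o(N_k).
\end{equation}

\emph{Step 2: linear algebra.} For $P\subset\W_k$, let $\langle P\rangle\subset\F^{\W_k}$ be the span of its members. Let $B=\partial(\F^Y)$ be the space of boundaries. Let $\U(P)$ be the set of $k$-faces that lie in $\langle P\rangle+B$. Let $\cS(P)$ be the union of the supports of the chains $\gamma\in\F^Y$ with $\partial\gamma\in\langle P\rangle$. For a set $\U$ of ridges, let $Y[\U]$ be the set of $d$-faces all of whose ridges lie in $\U$. A matching covers at most $|\U|$ of these faces, so
\begin{equation}\label{e:excess}
|Y[\U]|-|\U|\le f_d-\mathfrak m .
\end{equation}

Let $\U=\U(P)$, and let $P^\circ$ be the set of $k$-faces in $P$. Then $\langle\U\rangle=\langle P^\circ\rangle+(B\cap\langle\U\rangle)$. The chains with boundary in $\langle\U\rangle$ form a space of dimension $z+\dim(B\cap\langle\U\rangle)$, and they are supported on $\cS(\U)$. Hence
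\begin{equation}\label{e:det}
z\le|\cS(\U)|-|\U|+|P^\circ| .
\end{equation}
For $\tau\in\U$, choose $\gamma_\tau\in\F^Y$ with $\partial\gamma_\tau\in\tau+\langle P\rangle$. A chain with boundary in $\langle\U\rangle$ is a combination of the $\gamma_\tau$ and of a chain with boundary in $\langle P\rangle$. Therefore
\begin{equation}\label{e:support}
\cS(\U)\subset\cS(P)\cup\bigcup_{\tau\in\U}\cS(P\cup\{\tau\}).
\end{equation}

\emph{Step 3: pinning in blocks.} Fix $\delta\in(0,1)$. For a family $\M$ of $q$-element sets, let $[\M]$ be the set of ridges that contain a member of $\M$. Let $\M_\delta$ contain each $q$-element subset of $[n]$ independently with probability $\delta$, and put $Q'=[\M_\delta]$. We claim that, for every deterministic $P$,
\begin{equation}\label{e:block}
\E\big|\cS(P)\setminus Y[\U(P\cup Q')]\big|\le(d+1)\,\frac{p_q}\delta\,\E f_d .
\end{equation}

Fix a $d$-simplex $\sigma=\tau\cup\{v\}$. Condition on $\sigma\in Y$ and on all $\omega_A$ with $v\notin A$. Let $B^-$ be the span of the boundaries of the $d$-faces that avoid $v$. Consider only those $q$-element sets that avoid $v$ and are not contained in $\tau$. Call a family $\M$ of such sets \emph{good} if $\tau\in\langle P\cup[\M]\rangle+B^-$. This is an increasing property, and it is determined by the conditioning. The family $\M_v$ of such sets $M$ with $\omega_{M\cup\{v\}}=1$ contains each of them independently with probability $p_q$. Let $\varrho$ be the conditional probability that $\M_v$ is good.

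Suppose that $\sigma\in\cS(P)$. Take $\gamma\in\F^Y$ with $\gamma(\sigma)\ne0$ and $\partial\gamma\in\langle P\rangle$. Discarding the coordinates that contain $v$, we obtain
\[
\sum_{\sigma'\ni v}\pm\gamma(\sigma')\,(\sigma'\setminus\{v\})\in\langle P\rangle+B^- .
\]
For every $d$-face $\sigma'\ne\sigma$ containing $v$, the ridge $\sigma'\setminus\{v\}$ has a $q$-element subset not contained in $\tau$, and this subset belongs to $\M_v$. Hence $\M_v$ is good.

On the other hand, $\M_\delta$ is independent of $\M_v$, and it stochastically dominates the union of $l=\lfloor\delta/p_q\rfloor$ independent copies of $\M_v$. If it contains a good family, then $\tau\in\U(P\cup Q')$. So the conditional probability that $\sigma\in\cS(P)$ and $\tau\notin\U(P\cup Q')$ is at most
\[
\varrho(1-\varrho)^l\le\frac1{l+1}\le\frac{p_q}\delta .
\]
Summing over $\sigma$ and $\tau$ proves \eqref{e:block}.

\emph{Step 4: iteration.} Let $Q$ contain each ridge with probability $\delta$, independently of each other and of everything else. Put $\U=\U(P)$ and $\U'=\U(P\cup Q\cup Q')$. Adding members of $\U$ to $P$ does not change $\langle P\rangle+B$. Thus $\U'$ is determined by $\omega$, $Q'$ and $Q\setminus\U$. Given these, \eqref{e:support} shows that each member of $\cS(\U)$ belongs to $\cS(P\cup Q)$ with probability at least $\delta$. Applying \eqref{e:block} to $P\cup Q$, we get
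\[
\delta\,\E\big|\cS(\U)\setminus Y[\U']\big|\le\E\big|\cS(P\cup Q)\setminus Y[\U']\big|\le Cp_q\delta^{-1}N_k .
\]
Together with \eqref{e:excess} and \eqref{e:det}, this gives
\[
\E z\le\E(f_d-\mathfrak m)+\E\big(|\U'|-|\U|\big)+\E|P^\circ|+Cp_q\delta^{-2}N_k .
\]
The same inequality holds for a random $P$ that is independent of $\omega$, $Q$ and $Q'$. Let $P_0=\emptyset$, and obtain $P_{j+1}$ from $P_j$ by adding fresh copies of $Q$ and $Q'$. Then $\E|P_j^\circ|\le Cj\delta N_k$. Average the inequality over $P=P_0,\dots,P_{J-1}$. The differences $|\U'|-|\U|$ telescope, and we obtain
\[
\E z\le\E(f_d-\mathfrak m)+CN_k\big(J^{-1}+J\delta+p_q\delta^{-2}\big).
\]
Letting $n\to\infty$, then $\delta\to0$, and then $J\to\infty$ proves \eqref{e:goal}.
\end{proof}

\end{document}
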